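\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\title{Catching a Fast Robber in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In the game of Catching a Fast Robber, cops with speed $1$ pursue a robber with a fixed speed $s>1$. How many cops does it take to catch him on the grid $[n]^d$? A wall of $n^{d-1}$ cops is enough, and Gillott conjectured, for the closely related game of Rugby, that the true exponent approaches $d-1$ as the speed grows.

We show that $n(\log n)^{O(ds^2)}$ cops win both games, in every dimension and against every speed. This disproves the conjecture for all $d\geq 3$. We also show that the logarithms are needed: for fixed $d\geq3$ and large $s$, the answer is $n(\log n)^{\Theta(s^2)}$. In high dimensions the answer is $n^{1+o(1)}$ already at speed $2$.
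\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In the game of Cops and Robbers, due to Nowakowski and Winkler \cite{NW} and to Quilliot \cite{Q}, some cops and then a robber place themselves on the vertices of a graph $G$. The two sides move alternately, in full view of each other and starting with the cops. In a move each player may cross an edge or stand still, and the robber is caught if he ever shares a vertex with a cop.

This paper is about the variant known as Catching a Fast Robber, which goes back to Fomin, Golovach, Kratochv\'il, Nisse and Suchan \cite{FGKNS}. Here the robber has an integer speed $s\geq 2$, meaning that he may cross up to $s$ edges in a move. We write $c_s(G)$ for the least number of cops who can be sure of catching him. Our graph will be the grid $[n]^d$, with $d$ and $s$ fixed and $n$ large.

The obvious strategy is to build a wall: $n^{d-1}$ cops fill one face of the grid and march to the opposite face. This catches a robber of any speed who may not pass through a cop, and a wall of thickness $s$ deals with one who may. Against a robber of infinite speed it is optimal up to a constant factor, as shown by Mehrabian \cite{M}; see also Kinnersley and Townsend \cite{KT}.

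How much better can the cops do when the speed is finite? Most earlier work concerns two dimensions. It was shown in \cite{FGKNS} that $c_2([n]^2)=\Omega(\sqrt{\log n})$. Balister, Bollob\'as, Narayanan and Shaw \cite{BBNS} raised this to $\exp(\Omega(\log n/\log\log n))$ for large $s$, and Gillott \cite{G} proved that $c_2([n]^2)$ is $\Omega(n^{0.03})$ and $O(n^{0.999})$. In higher dimensions, Gillott showed that it takes $\Theta(T^{d/2})$ cops to catch a robber of speed $2$ at a prescribed time $T$. So for $d\geq3$ his results place $c_2([n]^d)$ between the orders $n^{0.03}$ and $n^{d/2}$, and the upper bound gets worse as the speed increases.

Gillott also introduced the game of Rugby, which is played in the tunnel $\mathbb{Z}\times[n]^{d-1}$. The cops place themselves, the robber starts at least $2n$ to the left of all of them, and he wins if he gets arbitrarily far to the right without being caught. Gillott conjectured \cite[Conjecture 5.3]{G} that a wall is nearly optimal at high speeds: for every $\epsilon>0$, a robber of some fixed speed beats $n^{d-1-\epsilon}$ cops for all large $n$. (His $d$ is our $d-1$.)

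Our main result is that in three or more dimensions the answer is very different. There are absolute constants $\alpha>0$ and $s_0$ such that, for all $d\geq 3$, all $s\geq s_0$ and all sufficiently large $n$,
\[
n(\log n)^{\alpha s^2}\;\leq\; c_s([n]^d)\;\leq\; n(\log n)^{217ds^2}.
\]
The same bounds hold for Rugby. Thus the dimension and the speed affect only the power of the logarithm, and for fixed $d$ that power has order $s^2$.

Section 1 gives the upper bound, which holds for every $d$ and $s$. The cops' strategy is in Theorem 1.1, and we apply it to the grid, the torus and Rugby in Corollary 1.2. In particular, Gillott's conjecture is false for every $d\geq3$. In Corollary 1.3 we show that $n^{1+o(1)}$ cops can even be on top of the robber $99\%$ of the time. Being on top of him all of the time, which is the game of Covering, takes $\Omega(n^{d/2})$ cops \cite{G}.

Section 2 gives the lower bound, as Theorem 2.2. This is the longest argument in the paper. It has no analogue in two dimensions, where a wall uses only $O(n)$ cops.

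In Section 3 we turn to low speeds. Theorem 3.1 shows that in high enough dimensions a robber of speed $2$ evades $\Omega(n)$ cops, in contrast to Gillott's upper bound in the plane. Altogether, $c_s([n]^d)=n^{1+o(1)}$ for all but finitely many pairs $(d,s)$ with $d\geq3$ and $s\geq2$. We end with some questions in Section 4.

The rules vary a little in the literature. In \cite{BBNS} adjacency in the grid is given by the $l_1$ norm and the robber may not pass through a cop, while in \cite{G} it is given by the $l_\infty$ norm and he may. Our results hold for either norm, which we denote by $\|\cdot\|$, and for either rule about passing. Rugby is always played with $l_\infty$. We write $r(t)$ for the robber's position after $t$ moves. Implied multiplicative constants may depend on everything except $n$.

\section{Catching a Fast Robber on $[n]^d$}

If the robber promised to run at a constant velocity, then a bounded number of cops could catch him. They would spread out, calculate where he will be at some distant time $T$, and send the nearest cop there. He can of course spoil this by turning. However, a path of bounded speed cannot turn at many scales at once: for most $T$, linear extrapolation from time $T-2^j$ predicts $r(T)$ well for all but boundedly many $j$. So we use one cop for each choice of $T$, of the exceptional scales, and of the approximate errors at those scales.

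The ingredients have appeared in other settings. That a Lipschitz path is nearly straight at most places and scales is a classical principle, found in the work of Dorronsoro \cite{Do} and Jones \cite{J}. Drucker \cite{Dr} and Qiao and Valiant \cite{QV} used the same phenomenon to forecast averages of arbitrary bounded sequences. Listing the places where a predictor might be wrong is a standard device in online learning \cite{BPS}. Cops who aim at a target time are used in \cite{G}, and also in Erde's recent proof of the weak Meyniel conjecture \cite{E}.

In this section `time $t$' is the moment just after the robber's $t$th move, and play continues after a capture.

\begin{theorem}
Let $k\geq0$ and $m\geq2$ be integers and let $N=2^m$. A team of at most $(37s)^{d(k+1)}Nm^k$ cops in $\mathbb{Z}^d$ has a starting position and a strategy with the following property. If a robber of speed $s$ starts within distance $N$ of the origin, then there is a cop on his vertex at all but at most
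\[
\frac{216ds^2}{k+1}\,N
\]
of the times $N+1,\dots,2N$.
\end{theorem}

\begin{proof}
Throughout, $T$ ranges over $N+1,\dots,2N$. For $1\leq j<m$ let
\[
p_j(T)=2r(T-2^j)-r(T-2^{j+1}).
\]
This is our prediction of $r(T)$, and it is available at time $T-2^j$. Say that $j$ is a \emph{surprise} for $T$ if $\|r(T)-p_j(T)\|>2^j/6$.

We first count the surprises. Let $|\cdot|$ be a multiple of the Euclidean norm with $\|x\|\leq|x|\leq\sqrt d\,\|x\|$ for all $x$; there is one for both $l_1$ and $l_\infty$. Put
\[
v_j(t)=\frac{r(t)-r(t-2^j)}{2^j}\qquad\text{and}\qquad S_j=\sum_T|v_j(T)|^2,
\]
so that $|v_j(t)|^2\leq ds^2$. The difference of $v_j(T)$ and $v_j(T-2^j)$ is $2^{-j}(r(T)-p_j(T))$, and their average is $v_{j+1}(T)$. By the parallelogram law,
\[
4^{-j}|r(T)-p_j(T)|^2=2|v_j(T)|^2+2|v_j(T-2^j)|^2-4|v_{j+1}(T)|^2 .
\]
Since $\sum_T|v_j(T-2^j)|^2\leq S_j+2^jds^2$, summing gives
\[
\sum_{j=1}^{m-1}\sum_T4^{-j}|r(T)-p_j(T)|^2\leq\sum_{j=1}^{m-1}\big(4S_j-4S_{j+1}+2^{j+1}ds^2\big)\leq 6ds^2N .
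\]
Each surprise contributes more than $1/36$ to the left hand side. Hence, however the robber plays, at most $216ds^2N/(k+1)$ values of $T$ have more than $k$ surprises. We will have a cop on him at every other $T$.

For $1\leq j\leq m$, let $Z_j$ be a maximal set of lattice points of norm at most $3s2^j$ whose pairwise distances exceed $2^j/6$. Every lattice point of norm at most $3s2^j$ is within $2^j/6$ of $Z_j$, and comparing volumes gives $|Z_j|\leq(36s+1)^d$. We take one cop for each choice of a time $T$, a set $J\subseteq[m-1]$ of size at most $k$, and points $z_j\in Z_j$ for $j\in J\cup\{m\}$. There are at most $m^k$ choices of $J$, so the team has the stated size.

Such a cop has targets $q_m=z_m$ and, for $1\leq j<m$,
\[
q_j=\begin{cases}p_j(T)+z_j&\text{if }j\in J,\\ p_j(T)&\text{otherwise.}\end{cases}
\]
He starts at $q_m$. For $j=m-1,\dots,1$, he spends the $2^{j-1}$ moves between times $T-2^j$ and $T-2^{j-1}$ walking along a shortest path towards $q_j$, stopping if he arrives. At all other times he stands still.

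Suppose that $T$ turns out to have at most $k$ surprises, and let $J$ be the set of them. We have $\|r(T)\|\leq3sN$ and $\|r(T)-p_j(T)\|\leq2s2^j$. So one of the cops with this $T$ and $J$ has
\[
\|q_j-r(T)\|\leq2^j/6\qquad\text{for all }1\leq j\leq m.
\]
For this cop $\|q_j-q_{j+1}\|\leq2^{j-1}$, so he reaches each of his targets on time. His last target $q_1$ is a lattice point within $1/3$ of $r(T)$, and so it is $r(T)$.
\end{proof}

\begin{corollary}
For all $d$ and $s$, a robber of speed $s$ on $[n]^d$ can be caught by
\[
O\big(n(\log n)^{216ds^2}\big)
\]
cops in $O(n)$ moves. This many cops also suffice on the torus $\mathbb{Z}_n^d$, and for Rugby in $\mathbb{Z}\times[n]^{d-1}$.
\end{corollary}

\begin{proof}
Apply Theorem 1.1 with $k=216ds^2$ and with $N$ the least power of $2$ that is at least $dn+s$. There are fewer than $N$ exceptional times, so the robber is caught. On the grid, a cop who is told to leave $[n]^d$ goes to the nearest point of it instead; this map does not increase distances. On the torus, we lift the robber's walk to $\mathbb{Z}^d$ and project the cops' replies.

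In Rugby we keep the cops in the tunnel in the same way as on the grid. The robber starts to the left of all of them, and so with negative first co-ordinate. The cops wait until this co-ordinate first becomes non-negative. He is then within distance $N$ of the origin, and they begin the strategy.
\end{proof}

The lifting argument works equally well on any connected Cayley graph of a finite abelian group with $d$ generators, with the diameter in place of $n$.

Theorem 1.1 gives many captures, and this has a consequence for Covering. In the $l_\infty$ grid it takes $\Omega(n^{d/2})$ cops, and $\Omega(n^{1.357})$ when $d=2$, to be on a robber of speed $2$ after every one of the cops' moves \cite{G}. Almost all of this cost comes from a small proportion of the moves.

\begin{corollary}
For every $\epsilon>0$, a team of $O(n(\log n)^{216ds^2/\epsilon})$ cops on $[n]^d$ can ensure that the set of their moves after which no cop is on the robber has upper density at most $\epsilon$.
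\end{corollary}

\begin{proof}
Take $N$ as above and $k=\lfloor216ds^2/\epsilon\rfloor$, and use three teams. Team $i$ begins the strategy of Theorem 1.1 at every time congruent to $iN$ modulo $3N$. A cop who meets the robber at his target time stands still on the next move, and so is on the robber after that move. After $2N+1$ moves the team returns to its starting position, for which the remaining $N-1$ moves are enough.
\end{proof}

\section{High speeds}

It is convenient to let the robber run through all of $\mathbb{Z}^d$, so that he never has to turn round. From now on a \emph{round} is a move of the robber followed by a move of the cops.

Say that the robber \emph{escapes from $X$ cops} in $\mathbb{Z}^d$ if he has a strategy, starting at the origin, with the following properties. He may face infinitely many cops, provided that none starts in $[-n,n]^d$ and that no translate of this cube ever holds more than $X$ of them. He never shares a vertex with a cop, even in the middle of a move, and $\|r(t)\|\to\infty$ uniformly over all plays. If also his first co-ordinate tends to $+\infty$, then he escapes \emph{to the right}. We return to the grid by using reflections, much as in \cite[Theorem 1.3]{G}.

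\begin{lemma}
Suppose that the robber escapes from $X$ cops in $\mathbb{Z}^d$, and let $d'\geq d$ and $n\geq2$. Then he beats any $X/3^d$ or fewer cops on $[n]^{d'}$. If he escapes to the right, then he also beats them at Rugby in $\mathbb{Z}\times[n]^{d'-1}$.
\end{lemma}

\begin{proof}
We may assume that $d'=d$, since he can keep his other co-ordinates fixed and evade the projections of the cops. Tile $\mathbb{Z}^d$ with copies of $[n]^d$, neighbouring tiles being mirror images. Folding all the tiles onto the grid sends adjacent vertices to adjacent or equal vertices. Put a phantom copy of each cop in every tile that does not meet $[-n,n]^d$. A translate of this cube meets at most $3^d$ tiles, so the robber can escape from the phantoms.

There is a time $t_0$ from which on he never visits the omitted tiles, whatever the cops do. He imagines playing until time $t_0$ against motionless cops, and starts the real game at the image of $r(t_0)$. From then on he follows the image of his escape. For Rugby we fold all co-ordinates but the first. The cops start far to his right, so no tile need be omitted and we can take $t_0=0$.
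\end{proof}

We now describe the idea of the lower bound. As in \cite{BBNS}, the robber plans a coarse route and refines it at smaller and smaller scales. Successive scales differ by a factor $K$ of order $s$, so the cops hardly move, on the finer scale, while he runs along one leg of the coarser route. If a leg is crowded he \emph{dodges}, displacing it at random. In three dimensions this shakes off nearly all the nearby cops. The danger is that dodges within dodges make his route so long that he is no longer fast. To control this we put a bounty on each cop, and pay for a dodge with the bounties of the cops it shakes off. (Detours are charged to the obstacles they avoid in a similar spirit in Kloster's solution of the angel problem \cite{K}.)

The bounties must add up to $O(n)$. To beat many more than $n$ cops, they therefore have to start small and rise as the scale shrinks, and we have to pay for the rises. For this the robber considers a slight \emph{sidestep} on each uncrowded leg. If there are cops guarding against it, he goes straight on and collects their bounties. If not, he takes it, and gains a stretch of route with very few cops near it. As in Besicovitch's solution of the lion and man problem \cite{L}, a sideways step costs length only to second order, here a proportion $O(1/s^2)$. So he can afford about $s^2$ sidesteps inside one another, and each of them is worth a factor of $\log n$.

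\begin{theorem}
There are absolute constants $\alpha>0$ and $s_0$ such that, for all $d\geq3$ and $s\geq s_0$, we have $c_s([n]^d)=\Omega\big(n(\log n)^{\alpha s^2}\big)$. This many cops are also needed for Rugby in $\mathbb{Z}\times[n]^{d-1}$.
\end{theorem}

\begin{proof}
Set
\[
A=200,\quad M=2000A^2,\quad K=\Big\lfloor\frac{s}{1000M}\Big\rfloor,\quad k=\Big\lfloor\frac{K^2}{100}\Big\rfloor,\quad D=MkK.
\]
We take $s_0$ so large that $K$ is large in terms of $A$ and $M$. Let $m$ be the largest integer with $sK^m\leq n$. We show that in $\mathbb{Z}^3$ the robber escapes to the right from
\[
X=\tfrac12K^m(1+m/D)^k
\]
cops. As $X=\Omega(n(\log n)^k)$, the theorem then follows from Lemma 2.1.

In this proof distances are Euclidean, and the unit of length is $s/5$ lattice steps. Thus a cop travels at most $9/s$ in a round.

\emph{The routes.} For each $0\leq j\leq m$ the robber gradually draws a polygonal route from the origin. Its segments $e_1,e_2,\dots$ are the \emph{legs of level $j$}. Such a leg $e$ has a length $|e|\in[K^j,2K^j]$ and a \emph{rank} $i(e)\in\{0,\dots,k\}$. Let $C(e)$ be the set of cops who are within $K^j/10$ of $e$ at the moment it is drawn, and put
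\[
w(e)=(1+j/D)^{-i(e)},\qquad \beta(e)=1+i(e)/k .
\]
The \emph{load} of $e$ is $w(e)|C(e)|$. The legs of level $m$ have length $K^m$ and rank $k$, and lie end to end along the first axis. For $j\geq1$, the route of level $j-1$ is obtained by \emph{refining} each leg of level $j$ into a string of \emph{children}, which are all drawn at the same moment.

In each round the robber runs along the next leg of level $0$. He can do so, since rounding the co-ordinates of a point moving along the leg gives a lattice path of at most $2\sqrt3s/5+3\leq s$ edges, which stays within $3$ lattice steps of the leg. We say that the round is \emph{spent on} this leg and on each of its ancestors.

At each level $j\geq1$, the legs $e_1$ and $e_2$ are refined before play starts, and any later leg $e_a$ is refined just before the first round spent on $e_{a-1}$. Higher levels are dealt with first. To refine $e_a$ the robber will need $e_{a+1}$ and $e_{a+2}$ to have been drawn. At level $m$ he draws legs as they are needed. At lower levels they are already there, since the current and the next leg of the level above have been refined.

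\emph{Refining a leg.} Fix a level $j\geq1$, and write
\[
q=K^{j-1},\qquad\rho=A\sqrt K\,q,\qquad\eta=\frac{2k}{D+j-1}.
\]
Call a leg \emph{heavy} if its load exceeds $q/4$. Call $e_a$ \emph{marked} if some $e_b$ with $|a-b|\leq1$ is heavy, and \emph{quiet} if no $e_b$ with $|a-b|\leq2$ is heavy. The first two legs are drawn before play starts, when all the cops are at least $5K^m$ from the origin. So they have load $0$, and $e_1$ is not marked.

The starting point of $e_a$ is given an \emph{offset} $o_a$, a vector of length at most $\rho$. It is zero unless $e_{a-1}$ or $e_a$ is marked, in which case we choose it below. To refine $e_a$, take the six points that cut it into five equal parts, including its ends, and displace them by one of the following lists of vectors:
\begin{align*}
\text{a dodge:}&\quad o_a,\ o_a,\ o_a,\ o_{a+1},\ o_{a+1},\ o_{a+1};\\
\text{a sidestep:}&\quad 0,\ 0,\ y,\ y,\ 0,\ 0;\\
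\text{going straight:}&\quad 0,\ 0,\ 0,\ 0,\ 0,\ 0.
\end{align*}
Here $y$ is any fixed vector of length $q$ perpendicular to $e_a$; see Figure 1. Join the displaced points by five segments, and cut these into children with lengths in $[q,2q]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[dashed] (0,0) -- (5,0);
\draw[thick] (0,0.6) -- (2,0.6) -- (3,-0.6) -- (5,-0.6);
\draw[->] (0,0) -- node[left] {$o_a$} (0,0.57);
\draw[->] (5,0) -- node[right] {$o_{a+1}$} (5,-0.57);
\draw[dashed] (7.5,0) -- (12.5,0);
\draw[thick] (7.5,0) -- (8.5,0) -- (9.5,0.45) -- (10.5,0.45) -- (11.5,0) -- (12.5,0);
\draw[->] (10,0) -- node[right] {$y$} (10,0.42);
\end{tikzpicture}
\caption{A dodge and a sidestep (not to scale)}
\end{figure}

If $e=e_a$ is not quiet, the robber dodges. If it is quiet then $o_a=o_{a+1}=0$, so the other two options join up with the rest of the route. On a quiet leg of rank $0$ he goes straight. On a quiet leg of positive rank, let $Y(e)$ be the set of cops who are now within $q/10$ of the middle segment of the proposed sidestep. He goes straight if
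\begin{equation}\label{guard}
w(e)|Y(e)|\geq\eta q,
\end{equation}
and sidesteps otherwise. Children in the middle segment of a sidestep have rank $i(e)-1$. All other children have rank $i(e)$.

Since $K$ is large, every child makes an angle of at most $\pi/6$ with its parent. The first and last of the five segments are parallel to the parent, as is at least one of any two consecutive segments. By induction, the directions of consecutive legs of any level differ by at most $\pi/6$. Writing $u_a$ for the unit vector along $e_a$, we get that
\begin{equation}\label{advance}
\text{every child of $e_{a-1}$, $e_a$ or $e_{a+1}$ advances at least $q/2$ in the direction $u_a$.}
\end{equation}

\emph{Choosing the offsets.} Let $\Gamma_a(o,o')$ be the curve given by dodging on $e_a$ with offsets $o$ and $o'$. We claim that if $o$ and $o'$ are independent and uniform in the ball of radius $\rho$, then this curve passes within $q/5$ of a given point $z$ with probability at most
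\begin{equation}\label{prob}
p=72(q/\rho)^2=\frac{72}{A^2K}.
\end{equation}
Indeed, if $e_a$ starts at $P$, then the curve has a $2$-Lipschitz parametrisation
\[
\gamma(t)=P+tu_a+(1-\chi(t))o+\chi(t)o',\qquad 0\leq t\leq|e_a|,
\]
where $\chi$ is a fixed function with values in $[0,1]$. Only those $t$ with $|P+tu_a-z|\leq2\rho$ matter, and they form an interval of length at most $4\rho$. Fix at most $9\rho/q$ values $t^*$ such that each point of this interval is within $q/4$ of one of them. If the curve passes within $q/5$ of $z$, then $|\gamma(t^*)-z|\leq q$ for some $t^*$. For a given $t^*$ this has probability at most $(2q/\rho)^3$, because one of $o$ and $o'$ has coefficient at least $1/2$. This proves the claim.

The offset $o_a$ is chosen when $e_{a-1}$ is refined. Let $N_a(o,o')$ count the cops of $C(e_a)$ whose positions at that moment are within $q/5$ of $\Gamma_a(o,o')$. If $e_{a-1}$ or $e_a$ is marked, the robber chooses $o_a$ so that
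\begin{enumerate}
\item[(i)] $\langle o_a,\ \beta(e_{a-1})u_{a-1}-\beta(e_a)u_a\rangle\leq0$;
\item[(ii)] if $e_a$ is marked, then $\mathbb{E}_{o'}N_a(o_a,o')\leq5p|C(e_a)|$;
\item[(iii)] if $e_{a-1}$ is marked, then $N_{a-1}(o_{a-1},o_a)\leq25p|C(e_{a-1})|$.
\end{enumerate}
A uniformly random $o_a$ violates (i) with probability at most $1/2$. By Markov's inequality it violates each of (ii) and (iii) with probability at most $1/5$, where for (iii) we use that $o_{a-1}$ satisfied (ii). So a suitable $o_a$ exists, and the strategy is now defined against any play by the cops.

\emph{A temporary assumption.} Until the last step of the proof, we assume the following.
\begin{enumerate}
\item[(S)] For every $j\geq0$, each cop travels a total distance of at most $K^{j-1}/100$ during the rounds spent on any one leg of level $j$.
\end{enumerate}
Thus a cop travels at most $q/100$ between the refinements of consecutive legs of level $j$. He also travels at most $K^j/50$ from the drawing of a leg of level $j$ to the end of the last round spent on it. Indeed, this period is covered by two legs of level $j+1$, or by four legs of level $m$ if $j=m$.

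Let $C'(e)$ be the union of the sets $C(f)$ over the children $f$ of $e$. Since $q\leq\rho$ and $q/10+\rho+K^j/50\leq K^j/10$, we have
\begin{equation}\label{nested}
C'(e)\subseteq C(e)\qquad\text{and}\qquad Y(e)\subseteq C(e),
\end{equation}
the latter whenever $Y(e)$ is defined. If $e_a$ is marked, then every cop of $C'(e_a)$ is counted by $N_a(o_a,o_{a+1})$, since $q/10+q/100\leq q/5$. So (iii) gives
\begin{equation}\label{shake}
|C'(e)|\leq\frac{|C(e)|}{20K}\qquad\text{for every marked leg }e.
\end{equation}

\emph{The robber is not caught.} We show by downward induction that every leg of level $j$ has load at most $K^j/2$. For $j=m$ this is our choice of $X$. Suppose it holds for some $j\geq1$. By \eqref{nested} and \eqref{shake}, and since heavy legs are marked,
\begin{equation}\label{left}
w(e)|C'(e)|\leq q/40\ \text{ if $e$ is marked,}\qquad w(e)|C'(e)|\leq q/4\ \text{ for every }e.
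\end{equation}
A child $f$ with the same rank as $e$ has
\begin{equation}\label{rise}
w(e)\leq w(f)\leq\Big(1+\frac1{D+j-1}\Big)^kw(e)\leq(1+\eta)w(e)\leq2w(e),
\end{equation}
so its load is at most $q/2$. A child $f$ in the middle of a sidestep has $C(f)\subseteq Y(e)$. As \eqref{guard} failed,
\begin{equation}\label{middle}
w(f)|Y(e)|\leq2\cdot\frac{D+j-1}{D}\cdot w(e)|Y(e)|\leq\frac{4kq}{D},
\end{equation}
so its load is also at most $q/2$. This completes the induction.

A leg $e$ of level $0$ has $w(e)=1$, so $C(e)$ is empty. The cops therefore stay at least $1/10-1/50$ from it until the end of the round spent on it. This is more than $3$ lattice steps, so the robber is safe.

\emph{The robber is not slowed down.} Fix a leg $E$ of level $J$. We show that at most $MK^J$ rounds are spent on it. Let $\mathcal{E}_j$ be the set of its descendants of level $j$, with $\mathcal{E}_J=\{E\}$.

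First, observe that if a cop belongs to $C(e)$ and $C(e')$ with $e,e'\in\mathcal{E}_j$, then $e$ and $e'$ are equal or consecutive. This is trivial for $j=J$. Suppose it holds for $j$, and that a cop belongs to $C(f)$ and $C(f')$ with $f,f'\in\mathcal{E}_{j-1}$. By \eqref{nested} the parents of $f$ and $f'$ are equal or consecutive, so the distance between $f$ and $f'$ is at most $q/10+q/10+q/100<q/2$. By \eqref{advance}, no leg lies between them.

Define the \emph{bounty} on a cop $c$ to be
\[
b_j(c)=\max\{w(e):e\in\mathcal{E}_j,\ c\in C(e)\},
\]
where an empty maximum is $0$, and let
\[
\Phi_j=\sum_{e\in\mathcal{E}_j}\beta(e)|e|+M\sum_cb_j(c).
\]
The number of rounds spent on $E$ is $|\mathcal{E}_0|\leq\Phi_0$, and our bound on loads gives $\Phi_J\leq(4+M/2)K^J$. So it is enough to prove that
\begin{equation}\label{goal}
\Phi_{j-1}\leq\Phi_j+K^j\qquad\text{for }1\leq j\leq J.
\end{equation}

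Put $b'(c)=\max\{w(e):e\in\mathcal{E}_j,\ c\in C'(e)\}$, which is at most $b_j(c)$. For $e\in\mathcal{E}_j$ we define the change in weighted length, the rise in bounties and the income by
\begin{align*}
\Lambda(e)&=\sum_f\beta(f)|f|-\beta(e)|e|,\\
R(e)&=\sum_{c\in C'(e)}\Big(\max_{f:\,c\in C(f)}w(f)-w(e)\Big),\\
I(e)&=\frac12\sum_{c\in C(e)}\big(b_j(c)-b'(c)\big),
\end{align*}
where $f$ runs over the children of $e$. All terms of $R(e)$ and $I(e)$ are non-negative. From the definitions, $\sum_cb_{j-1}(c)\leq\sum_cb'(c)+\sum_eR(e)$. Since a cop belongs to at most two of the sets $C(e)$, we also have $\sum_cb'(c)\leq\sum_cb_j(c)-\sum_eI(e)$. Hence
\begin{equation}\label{account}
\Phi_{j-1}-\Phi_j\leq\sum_{e\in\mathcal{E}_j}\big(\Lambda(e)+MR(e)-MI(e)\big).
\end{equation}
By \eqref{left} and \eqref{rise}, $R(e)\leq\eta q/4$ unless the robber sidesteps on $e$. If he does, then by \eqref{middle} we need only add $4kq/D$. So in every case $MR(e)\leq5Mkq/D=5q/K$. We now take the three kinds of refinement in turn.

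Suppose he goes straight on $e$, so that $\Lambda(e)=0$. If $e$ has rank $0$ then $R(e)=0$ as well. Otherwise \eqref{guard} holds, and we claim that $b'(c)=0$ for every $c\in Y(e)$. If not, then by \eqref{nested} and the observation above, $c\in C(f)$ for a child $f$ of $e$ or of one of its two neighbours. This child is then within $q/2$ of the middle segment of the rejected sidestep. But the children of $e$ are at least $q$ from that segment, and by \eqref{advance} the children of its neighbours are at least $2|e|/5$ from it. This proves the claim. Therefore $I(e)\geq w(e)|Y(e)|/2\geq\eta q/2\geq R(e)$. In both cases $e$ contributes at most $0$ to \eqref{account}.

Suppose he sidesteps on $e$. The two sloping segments add at most $5q^2/|e|\leq5q/K$ to the length, and so at most $10q/K$ to $\Lambda(e)$. The drop in rank on the middle segment subtracts $|e|/(5k)\geq20q/K$. Thus $\Lambda(e)\leq-10q/K$, and again $e$ contributes at most $0$.

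Finally, suppose he dodges on $e=e_a$. Only the middle segment changes in length. We use the inequality $|xu_a+h|\leq x+\langle u_a,h\rangle+|h|^2/(2x)$, with $x=|e|/5$ and $h=o_{a+1}-o_a$. Here $|h|^2/(2x)\leq10\rho^2/K^j=10A^2q$, so
\begin{equation}\label{dodge}
\Lambda(e_a)+MR(e_a)\leq\beta(e_a)\langle u_a,o_{a+1}-o_a\rangle+21A^2q.
\end{equation}
The inner product vanishes on quiet legs, so we may sum the first term over all of $\mathcal{E}_j$, which is a set of consecutive legs. On collecting the two terms containing each offset, (i) shows that only the two end terms can be positive. They contribute at most $4\rho$.

The second term of \eqref{dodge} is paid for by the heavy legs. Let $e\in\mathcal{E}_j$ be heavy. A cop of $C(e)$ can belong to $C'(e')$, with $e'\in\mathcal{E}_j$, only if $e'$ is $e$ or a neighbour of $e$. These legs are marked, so by \eqref{left}
\[
2I(e)\geq w(e)|C(e)|-\frac{3q}{40}\geq\frac q8 .
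\]
Thus $MI(e)\geq125A^2q$, which covers the term $21A^2q$ for five legs. Every leg of $\mathcal{E}_j$ on which he dodges is within two places of a heavy leg of $\mathcal{E}_j$, except perhaps for the first two and the last two legs of $\mathcal{E}_j$. Altogether
\[
\Phi_{j-1}-\Phi_j\leq4\rho+84A^2q\leq K^j,
\]
which is \eqref{goal}.

\emph{Removing the assumption.} Suppose that (S) fails in some play. Consider the first move of the cops that violates it, say for a leg $E$ of level $J$. Change the play by having all the cops stand still on this move and forever after. The new play satisfies (S), so at most $MK^J$ of its rounds are spent on $E$. The two plays agree up to the offending move, so that move comes in one of the first $MK^J$ rounds spent on $E$. But in this many rounds a cop travels at most $9MK^J/s<K^{J-1}/100$, a contradiction.

So (S) always holds, and the robber is never caught. He spends at most $MK^m$ rounds on each leg of level $m$, staying within $K^m$ of it, and so he escapes to the right.
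\end{proof}

The third dimension is used only in \eqref{prob}. In the plane the probability would have order $q/\rho$, and a dodge wide enough to give \eqref{shake} would cost more than a heavy leg can pay.

\section{Speed 2}

A robber of speed $2$ cannot treat the cops as nearly stationary, so the last proof does not apply. In high dimensions he has another advantage, which is a large choice of directions. We use the framework of \cite[Theorem 3.3]{G}: he sprints at all times, swerves when some scale becomes crowded, and gives priority to the smaller scales.

The difficulty is that, with linearly many cops, the smaller scales might take up all of his time. We do two things to prevent this. Consecutive scales steer in different sets of directions, so they do not compete. Also, a scale that has just become crowded orders the scale below it to swerve too, and this clears the cops away from all the scales below that.

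\begin{theorem}
There is an absolute constant $d_0$ such that $c_s([n]^d)=\Omega(n)$ for all $d\geq d_0$ and $s\geq2$. The same bound holds for Rugby in $\mathbb{Z}\times[n]^{d-1}$.
\end{theorem}

\begin{proof}
We may take $s=2$. Let $K=200$ and $Q=34K^3$. The robber will use moves $v(a,b)$ of norm $2$, for $a,b\in[Q]$. We need linear maps $\lambda:\mathbb{R}^d\to\mathbb{R}$ and $\pi_0,\pi_1:\mathbb{R}^d\to\mathbb{R}^Q$ that do not increase the norm, and points $x_1,\dots,x_Q\in\mathbb{R}^Q$ at pairwise distance $4$, such that
\[
\lambda v(a,b)=2,\qquad\pi_0v(a,b)=x_a,\qquad\pi_1v(a,b)=x_b .
\]
For $l_\infty$, take $d=2Q+1$, distinct points $x_a\in\{-2,2\}^Q$ and $v(a,b)=(2,x_a,x_b)$, the maps being the three projections. For $l_1$, take $d=Q^2$ and view points as $Q$ by $Q$ arrays. Let $v(a,b)$ have a $2$ in position $(a,b)$ and zeros elsewhere, and let the maps give the total, the row sums and the column sums.

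Let $m$ be the largest integer with $4K^m\leq n$. By Lemma 2.1 it is enough to escape from $K^m-1$ cops in this $\mathbb{Z}^d$. As $\lambda r(t)=2t$, we only have to avoid capture.

\emph{The strategy.} Number the rounds from $0$. For $0\leq j\leq m$, a \emph{slot of level $j$} is a set of rounds of the form $[hK^j,(h+1)K^j)$, with $h\geq0$ an integer. Its \emph{children} are the slots of level $j-1$ inside it. For a slot $I$ of level $j$, let $C(I)$ be the set of cops within distance $4K^j$ of the robber when $I$ starts.

A slot of level $j\geq1$ is \emph{heavy} if $|C(I)|\geq K^{j-1}$. It is \emph{active} if it is heavy or has a fresh parent, and it is \emph{fresh} if it is active but the previous slot of its level is not. These are decided when the slot starts, working down from level $m$. Slots of level $0$ are never heavy or active. The first slot of each level has $C(I)=\emptyset$, so none of these is active.

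Say that a slot $f$ of level $j-1$ \emph{follows} a slot $I$ of level $j$ if it starts $u$ rounds after $I$ does, where $K^j/10\leq u<11K^j/10$. There are $K$ possible values of $u$. Apart from some children of first slots, every slot below level $m$ follows either its parent or the slot before its parent. The distance from the robber to a cop changes by at most $3$ in a round, so
\begin{equation}\label{slots}
C(f)\subseteq C(I)\qquad\text{if $f$ follows $I$ or is a child of $I$.}
\end{equation}

Let $I$ be an active slot of level $j$, and let $\pi=\pi_{j\bmod2}$. Consider a cop of $C(I)$ whose position relative to the robber is $z$ when $I$ starts. We say that he \emph{threatens} $a\in[Q]$ if $\|\pi z-ux_a\|<2u$ for one of the $K$ values of $u$. For each $u$ this holds for at most one $a$. So the robber can choose $a(I)$ such that the set $B(I)$ of cops who threaten it satisfies
\begin{equation}\label{threat}
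|B(I)|\leq K|C(I)|/Q .
\end{equation}
In each round he plays $v(a,b)$, where $a$ is the choice made for the shortest active slot of even level containing that round, and $b$ is the choice made for the shortest of odd level. If there is no such slot he uses the value $1$.

\emph{Why it works.} We prove the following for every slot $f$, by induction on its starting time.
\begin{enumerate}
\item[(a)] If $f$ has level $i$, then $|C(f)|<K^i$.
\item[(b)] If $f$ follows an active slot $I$, then $C(f)\subseteq B(I)$.
\end{enumerate}
At level $0$, (a) says that no round starts with a cop within distance $4$ of the robber, so this will finish the proof.

At level $m$, (a) holds by our choice of $m$, and for the children of first slots it holds by \eqref{slots}. If $f$ follows a slot that is not active, and hence not heavy, then (a) again follows from \eqref{slots}. If $f$ follows an active slot $I$ of level $j$, then \eqref{threat} and the induction hypothesis give $|B(I)|<K^{j+1}/Q<K^{j-2}$, so (b) implies (a). It remains to prove (b).

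Let $f$ start at round $t$, which is $u$ rounds after the start of $I$. Call a round of $I$ before $t$ \emph{lost} if it lies in an active slot of level at most $j-2$. We claim that at most $2K^{j-1}$ rounds are lost. We may assume that $j\geq3$, and in proving the claim we consider only slots that start before $t$. Given a lost round, take the longest active slot of level at most $j-2$ containing it. This slot is heavy or has a fresh parent. So the round lies in a heavy slot of level at most $j-2$, or in a fresh child of $I$.

Suppose that $I$ is fresh. Then all its children are active, so only the first can be fresh. Every slot of level $j-2$ in $I$ outside the first child follows a child of $I$. In this case let $Z$ be the union of the sets $B(I')$ over the children $I'$ of $I$, so that $|Z|\leq K\cdot K^j/Q$.

Suppose instead that $I$ is not fresh, so that the previous slot $I^-$ is active. Every child $I'$ of $I$ follows $I^-$ or $I$, so $|C(I')|<K^{j-2}$ by (b). Hence no child of $I$ is active. In this case let $Z=B(I^-)\cup B(I)$.

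In both cases $|Z|\leq2K^{j+1}/Q$. By (b) and \eqref{slots}, all but at most $K^{j-1}$ of the lost rounds lie in heavy slots $g$ with $C(g)\subseteq Z$. We bound the union of these slots by the Vitali covering argument. Go through them in order of decreasing length $|g|$, and keep $g$ if $C(g)$ is disjoint from the sets of the slots already kept. A heavy slot has $|C(g)|\geq|g|/K$, so the kept slots have total length at most $K|Z|$.

Any other such slot $g'$ shares a cop with a kept slot $g$ that is at least as long. If $c$ denotes the position of this cop, then $\lambda(r-c)$ increases by at least $1$ in every round, and has absolute value at most $4|g|$ at the start of both slots. So the slots start within $8|g|$ of each other, and $g'$ lies in an interval of length $17|g|$ determined by $g$. The union therefore has at most $17K|Z|\leq K^{j-1}$ rounds, which proves the claim.

Now let $a=a(I)$, and consider the $u$ rounds between the starts of $I$ and $f$. In each of them that lies in $I$ and is not lost, the robber's move $v$ has $\pi v=x_a$. In the others, $\|\pi v-x_a\|\leq4$. Take a cop of $C(f)$, whose position relative to the robber was $z$ when $I$ started. He has since travelled at most $u$, and is now within $4K^{j-1}$ of the robber. Hence
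\[
\|\pi z-ux_a\|\leq u+4K^{j-1}+4\big(2K^{j-1}+\max\{u-K^j,0\}\big)<2u,
\]
where the last step uses $K=200$ and $K^j/10\leq u<11K^j/10$. This cop belongs to $C(I)$ by \eqref{slots}, so he belongs to $B(I)$. This proves (b).
\end{proof}

\section{Open Questions}

For fixed $d\geq3$ and large $s$, our bounds determine the power of the logarithm up to a constant factor. We have made no effort with the constants. There is a more substantial gap in the dependence on the dimension, since the lower bound uses only three co-ordinates.

\begin{question}
For $d\geq3$ and large $s$, is there a number $\kappa(d,s)$ such that $c_s([n]^d)=n(\log n)^{\kappa(d,s)+o(1)}$? In the $l_\infty$ grid, does it have order $ds^2$?
\end{question}

Our lower bounds leave out finitely many pairs $(d,s)$ with $d\geq3$. At speed $2$ the $l_\infty$ grid needs $O(n^{0.999})$ cops in two dimensions and $\Omega(n)$ in high dimensions, and we do not know where the change happens.

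\begin{question}
Can $o(n)$ cops catch a robber of speed $2$ on $[n]^3$?
\end{question}

Finally, the proof of Theorem 1.1 uses little about the grid. It needs a bounded number of guesses at each scale, and a way to extrapolate the robber's path that is usually right. It is natural to ask how far beyond abelian groups this goes.

\begin{question}
Fix a speed and a Cayley graph of a group of polynomial growth. Can $n^{1+o(1)}$ cops always catch a robber who starts within distance $n$ of the identity?
\end{question}

\end{document}
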